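# A short proof of condensation and of the loop-length laws for the trapped ideal Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, König and Vogel determined the one-particle density matrix, the loop lengths and the free energy of the canonical ideal Bose gas in a trap, on both sides of the condensation threshold. We give a short, self-contained proof of their theorem. Below the threshold it rests on Jensen's inequality for the number of loops of length one. Above the threshold it rests on the binomial theorem and dominated convergence. It needs no local limit theorem, exponential concentration bound, change of measure, or cut-off between short and long loops.

## 1. The theorem

### The trap

Fix $d\ge1$, $\beta>0$ and a measurable $w:\mathbb R^d\to[0,\infty]$. For $a>0$ let $h=-a\Delta+w$. It is defined by the form $\int a|\nabla f|^2+w|f|^2$ on those $f\in H^1$ for which this is finite. We extend $e^{-\tau h}$ by zero on the orthogonal complement of the form domain.

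Assumption (W) of [BKV] provides an exponent $\nu\in(0,\infty]$, called $\alpha$ there, and a limit potential $W\ge0$. For $0<\varepsilon\le1$ put $W_\varepsilon(x)=\varepsilon^{-\nu}w(\varepsilon x)$ if $\nu<\infty$, and $W_\varepsilon=w/\varepsilon$ if $\nu=\infty$. We use only the following parts of their setting.

- **(W1)** $w$ is continuous at almost every point of $\{w<\infty\}$.
- **(W2)** $W_*=\inf_\varepsilon W_\varepsilon$ satisfies $\int e^{-\tau W_*}<\infty$ for all $\tau>0$.
- **(W3)** $\int W_\varepsilon f\to\int Wf$ as $\varepsilon\to0$, for every nonnegative $f\in L^1$.
- **(W4)** $-\Delta+W$ and the operators $h$ have a simple lowest eigenvalue.

Property (W4) is stated in [BKV] directly after Assumption (W) and is used throughout. It is automatic for finite continuous potentials [RS, Theorem XIII.47]. For hard walls it excludes traps such as two disjoint congruent boxes, where the theorem fails.

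Let $0<E_1<E_2\le\cdots$ be the eigenvalues of $h$, and $\phi$ its normalised ground state. Write $\lambda_1(V)$ for the lowest eigenvalue of $-\Delta+V$.

### The gas

Let $Z_n$ be the trace of $(e^{-\beta h})^{\otimes n}$ on symmetric functions, with $Z_0=1$ and $Z_n=0$ for $n<0$. Let $\gamma$ be the one-particle density matrix of the $N$-particle Gibbs state, so that $\operatorname{Tr}\gamma=N$. Put
$$F_N=-\frac{\log Z_N}{\beta N},\qquad t_j=\operatorname{Tr}e^{-\beta jh}.$$

In the loop soup of [BKV], the numbers $X_j$ of loops of length $j$ are independent Poisson variables with means $t_j/j$. Let $\mathbb P_n$ be their law conditioned on $\sum_jjX_j=n$. Let $L_1\ge L_2\ge\cdots$ be the loop lengths, padded with zeros. The Poisson–Dirichlet law $\mathsf{PD}_1$ is the law of the decreasing rearrangement of $\big(U_k\prod_{i<k}(1-U_i)\big)_{k\ge1}$, where the $U_k$ are independent and uniform on $[0,1]$.

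We take a bounded sequence $a=a_N$ with
$$\chi_N:=Na^{d/2}\to\chi\in[0,\infty].$$
Dependence on $a$ is usually suppressed. Define
$$K(\tau)=(4\pi\tau)^{-d/2}\int e^{-\tau w},\qquad b_j=K(\beta j),\qquad g(z)=\sum_{j\ge1}b_jz^j,\qquad p(u)=\sum_{j\ge1}\frac{b_j}{j}e^{\beta uj}.$$
Assume $\rho:=g(1)<\infty$. Then $g$ is an increasing homeomorphism from $[0,1]$ to $[0,\rho]$. Set
$$\zeta=e^{\beta u_\chi}=g^{-1}(\min\{\chi,\rho\}),\qquad \alpha_j=b_j\zeta^j/\chi,$$
with $(\alpha_j)=(1,0,0,\dots)$ if $\chi=0$. Thus $\rho$, $p$, $u_\chi$ and $\alpha_j$ are the quantities $\rho_w$, $p$, $u_\chi$ and $\alpha_j^{(\chi)}$ of [BKV].

**Theorem.** *Under these assumptions, the following hold as $N\to\infty$, with loop counts distributed according to $\mathbb P_N$.*

1. *Let $\chi>\rho$ and $\theta=1-\rho/\chi$.*
   - (a) $\|\gamma/(N\theta)-\phi\otimes\phi\|_{L^2(\mathbb R^{2d})}\to0$. *In particular, the operator norm satisfies $\|\gamma\|/N\to\theta$ (off-diagonal long-range order).*
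   - (b) $(L_i/(N\theta))_{i\ge1}$ *converges in law to $\mathsf{PD}_1$, for the supremum norm.*
   - (c) $jX_j/N\to\alpha_j$ *in probability, for every $j$.*
   - (d) $F_N=E_1(a_N)-p(0)/(\beta\chi)+o(1)$. *Here $E_1(a)$ is continuous in $a$ and tends to $0$ as $a\to0$.*
2. *Let $\chi<\rho$.*
   - (a) *There are $c,C>0$ such that $0\le\gamma(x,y)\le Ca^{-d/2}e^{-c|x-y|/\sqrt a}$ for all $x,y$ and all large $N$. Moreover $\|\gamma\|=O(1)$.*
   - (b) $\mathbb E_N\sum_j|jX_j/N-\alpha_j|\to0$.
   - (c) $F_N\to u_\chi-p(u_\chi)/(\beta\chi)$ *if $\chi>0$, and $F_N\to-\infty$ if $\chi=0$.*

This is the main theorem of [BKV], including $\chi=0$, $\chi=\infty$, hard walls and non-vanishing $a_N$. Two statements differ from the printed ones.

- In (1a), [BKV] assert the asymptotics in the weak $L^2$ sense. We obtain relative error $o(1)$ in norm.
- If $a_N\to0$, then (1d) is their formula. If $a_N\to a_*>0$, they print the limit $a_*\lambda_1(W)$, whereas the correct value is $E_1(a_*)=a_*\lambda_1(w/a_*)$. These agree for a hard box, but not in general. For $w=W=|x|^2$ and $a_N=4$, the printed value is $4d$, while the trivial bound $Z_N\ge e^{-\beta NE_1}$ gives $F_N\le2d$.

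## 2. Previous work and what is new

The only proof of the whole theorem known to us is that of [BKV], which builds on [KVZ]. Several other works treat parts of it in related models.

- Sütő [S1] and Betz and Ueltschi [BU] describe the macroscopic cycles of the homogeneous gas. They come from a uniform permutation of the condensed particles, which gives $\mathsf{PD}_1$ in [BU].
- Chatterjee and Diaconis [CD] study the condensate for a fixed spectrum. They represent the canonical ensemble by independent excited occupation numbers, conditioned to have sum at most $N$.
- Sun [Sun] proves a general limit theorem for marked macroscopic cycles. That proof splits the cycle weights into an effective and a background part, and uses local limit estimates.
- Bogachev and Zeindler [BZ] and Elboim and Peled [EP] treat both phases of related permutation models by complex analysis.

Our contribution is the proof, which has two main steps.

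**Below the threshold,** the ratios $Z_{n-j}/Z_n$ are normalised factorial moments of the single variable $X_1$. Jensen's inequality then bounds them geometrically (Lemma 3), and all of part 2 follows. To our knowledge this argument is new. Such ratios can also be compared through Sütő's log-concavity theorem [S2], which we do not need.

**Above the threshold,** we separate the loops exactly into ground-state loops and excited loops (Lemma 4). This is a loop form of the ideas in [S1, BU, CD], and the same kind of splitting appears in [Sun]. We show that it gives all of part 1 once it is combined with one summable bound, (8).

| Step | In [BKV] | Here |
|---|---|---|
| Heat traces | Uniform asymptotics for small and large $j$ | Limit at fixed $j$, one upper bound |
| Short loops | Cut-off and exponential concentration | Dominated convergence |
| Conditioning for $\chi>\rho$ | Sharp lower bound for a rare event | An event of probability tending to one |
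| Long loops | Local limit theorem [ABT, Theorem 4.13] and Poisson–Dirichlet densities | An exactly uniform permutation |
| $\chi<\rho$ | Tilting, local central limit theorem, Stirling estimates for $\chi=0$ | Jensen's inequality |

We use no result from these papers. Our inputs are the Feynman–Kac formula and textbook analysis. The facts in Section 3 are standard in nature, and we include their proofs.

## 3. Preliminaries

Let $B$ be a standard Brownian bridge on $[0,1]$ in $\mathbb R^d$. The Feynman–Kac formula [Si] says that $e^{-\tau h}$ has kernel
$$k_\tau(x,y)=\frac{e^{-|x-y|^2/(4a\tau)}}{(4\pi a\tau)^{d/2}}\;\mathbb E\exp\Big(-\tau\int_0^1w\big(x+u(y-x)+\sqrt{2a\tau}\,B_u\big)\,du\Big).\tag{1}$$
It holds for every measurable potential with values in $[0,\infty]$, by monotone convergence from bounded ones. The semigroup property gives $\operatorname{Tr}e^{-\tau h}=\iint k_{\tau/2}^2=\int k_\tau(x,x)\,dx$.

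### The cycle expansion

For a sequence $m$ of nonnegative integers, put
$$|m|=\sum_jjm_j,\qquad Q(m)=\prod_j\frac1{j^{m_j}m_j!}.$$
By Cauchy's formula, $Q(m)$ is the probability that a uniform permutation of $|m|$ points has $m_j$ cycles of length $j$ for each $j$.

The symmetrised $n$-particle kernel is $\frac1{n!}\sum_{\omega\in S_n}\prod_ik_\beta(x_i,y_{\omega(i)})$. When we take its trace, each $j$-cycle of $\omega$ contributes $t_j$. Hence
$$Z_n=\sum_{|m|=n}Q(m)\prod_jt_j^{m_j},\qquad \mathbb P_n(X=m)=\frac{Q(m)}{Z_n}\prod_jt_j^{m_j}\quad(|m|=n).\tag{2}$$

To obtain $\gamma$, take $n=N$, leave the first variable unintegrated, and multiply by $N/Z_N$. There are $(N-1)!/(N-j)!$ cycles of length $j$ through the point $1$. Each contributes $k_{\beta j}(x,y)$, and the permutations of the remaining points contribute $(N-j)!\,Z_{N-j}$ in total. So
$$\gamma=\sum_{j=1}^N\frac{Z_{N-j}}{Z_N}\,e^{-\beta jh}.\tag{3}$$

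Write $(x)_r=x(x-1)\cdots(x-r+1)$. Shifting $m_j$ by $r$ in (2) gives
$$\mathbb E_n(X_j)_r=\Big(\frac{t_j}j\Big)^r\frac{Z_{n-jr}}{Z_n},\qquad\text{and hence}\qquad n=\sum_jt_j\frac{Z_{n-j}}{Z_n}.\tag{4}$$

### Two one-particle facts

The first is the Golden–Thompson–Symanzik bound together with the classical limit; see [Si].

**Lemma 1.** *For every $\tau>0$ we have $a^{d/2}\operatorname{Tr}e^{-\tau h}\le K(\tau)$, and the left side tends to $K(\tau)$ as $a\to0$.*

*Proof.* By (1),
$$(4\pi a\tau)^{d/2}\operatorname{Tr}e^{-\tau h}=\mathbb E\int\exp\Big(-\tau\int_0^1w(x+\sqrt{2a\tau}\,B_u)\,du\Big)\,dx.$$
Jensen's inequality in $u$ and translation invariance in $x$ bound this by $\int e^{-\tau w}$. By (W1) and Fatou's lemma, its lower limit as $a\to0$ is at least $\int e^{-\tau w}$. ∎

The upper bound uses only measurability. By (W2) it therefore shows that $-\Delta+W_*$ has compact resolvent, as does $h$.

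The second fact is needed only for part 1. It is a reduced form of the compactness argument in [BKV, Section 2.1].

**Lemma 2.** *Each $E_i(a)$ is continuous in $a>0$, and $E_1(a)\to0$ as $a\to0$. For every $A<\infty$ there is $\delta>0$ such that $E_1\le(1-\delta)E_2$ for all $0<a\le A$.*

*Proof.* The min–max principle gives $E_i(a)\le E_i(a')\le(a'/a)E_i(a)$ for $a\le a'$, which proves continuity. By (W4), it remains to consider $a\to0$.

If $\nu<\infty$, a dilation turns $h$ into $\varepsilon^\nu(-\Delta+W_\varepsilon)$ with $\varepsilon=a^{1/(\nu+2)}$. If $\nu=\infty$, then $h=\varepsilon(-\Delta+W_\varepsilon)$ with $\varepsilon=a$. Testing with the ground state of $-\Delta+W$ and using (W3) gives $\limsup_{\varepsilon\to0}\lambda_1(W_\varepsilon)\le\lambda_1(W)$. Thus $E_1\to0$.

Suppose $E_2/E_1\to1$ along a sequence $\varepsilon_k\to0$. Let $f_k$ stand for either of the first two orthonormal real eigenfunctions of $-\Delta+W_{\varepsilon_k}$. Then
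$$\limsup_k\int\big(|\nabla f_k|^2+W_{\varepsilon_k}f_k^2\big)\le\lambda_1(W).$$
Both sequences are bounded in the form norm of $-\Delta+W_*$, which has compact resolvent. Along a subsequence they therefore converge in $L^2$, almost everywhere, and weakly in $H^1$. The two limits are orthonormal. For either limit $f$, (W3) and monotone convergence give
$$\liminf_k\int W_{\varepsilon_k}f_k^2\ \ge\ \sup_l\int W\inf_{k\ge l}f_k^2=\int Wf^2.$$
So both limits satisfy $\int(|\nabla f|^2+Wf^2)\le\lambda_1(W)$. They are two orthogonal ground states of $-\Delta+W$, contrary to (W4). ∎

## 4. Below the threshold

Let $\chi<\rho$. Then $a\to0$, $\zeta<1$ and $g(\zeta)=\chi$. By Lemma 1, $a^{d/2}t_j\le b_j$ and $a^{d/2}t_j\to b_j$. In particular $t_1\to\infty$. Put
$$z_n=\frac{Z_{n-1}}{Z_n}=\frac{\mathbb E_nX_1}{t_1},\qquad \bar z=\max\{\zeta,z_1,\dots,z_N\}.$$
By telescoping,
$$Z_{n-j}/Z_n\le z_n\bar z^{\,j-1}\le\bar z^{\,j}\qquad(1\le n\le N,\ j\ge1).\tag{5}$$

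**Lemma 3.** $\bar z\to\zeta$.

*Proof.* For integers $x\ge0$ we have $(x)_j\ge(x-j)_+^j$, and the right side is convex in $x$. So (4) and Jensen's inequality give
$$\frac{Z_{n-j}}{Z_n}=\frac{\mathbb E_n(X_1)_j}{t_1^{\,j}}\ge\Big(z_n-\frac j{t_1}\Big)_+^j.$$
Fix $z\in(\zeta,1)$. Suppose that, for infinitely many $N$, some $n\le N$ has $z_n\ge z$. For these $N$, the second identity in (4) gives
$$\chi_N\ge na^{d/2}\ge\sum_ja^{d/2}t_j\Big(z-\frac j{t_1}\Big)_+^j.$$
Fatou's lemma yields $\chi\ge g(z)>g(\zeta)=\chi$, a contradiction. ∎

Fix $\kappa>0$ with $\zeta<e^{-2\kappa}$, and take $N$ so large that $\bar z\le e^{-2\kappa}$. Since $t_j\le t_1$, (4) and (5) also give
$$\mathbb E_nX_1=t_1z_n\ge(1-\bar z)\,n\qquad(1\le n\le N).\tag{6}$$

**Proof of (2a).** By (1), (3) and (5),
$$0\le\gamma(x,y)\le(4\pi\beta a)^{-d/2}\sum_{j\ge1}e^{-\kappa j}\exp\Big(-\kappa j-\frac{|x-y|^2}{4\beta aj}\Big).$$
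By the inequality of arithmetic and geometric means, the last factor is at most $\exp\big(-|x-y|\sqrt{\kappa/(\beta a)}\big)$. This proves the kernel bound. Also $\|\gamma\|\le\sum_j\bar z^{\,j}=O(1)$, by (3) and (5).

**Proof of (2b).** If $\chi=0$, then $\bar z\to0$. The quantity to be estimated equals $2(1-\mathbb E_NX_1/N)$, which is at most $2\bar z$ by (6).

Let $\chi>0$. By (4) and (5),
$$\mu_j:=\mathbb E_N\frac{jX_j}N\ \le\ \bar\mu_j:=\frac{b_j\bar z^{\,j}}{\chi_N}\ \longrightarrow\ \alpha_j.$$
The nonnegative differences $\bar\mu_j-\mu_j$ sum to $g(\bar z)/\chi_N-1$, which tends to $0$. Hence $\mu_j\to\alpha_j$. Again by (4) and (5),
$$\mathbb E_N\Big(\frac{jX_j}N\Big)^2=\frac{t_j^2}{N^2}\frac{Z_{N-2j}}{Z_N}+\frac{j\mu_j}N\le\bar\mu_j^2+\frac jN\ \longrightarrow\ \alpha_j^2.$$
Thus $jX_j/N\to\alpha_j$ in mean square. Both $(jX_j/N)$ and $(\alpha_j)$ sum to one, so dominated convergence gives
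$$\mathbb E_N\sum_j\Big|\frac{jX_j}N-\alpha_j\Big|=2\sum_j\mathbb E_N\Big(\alpha_j-\frac{jX_j}N\Big)_+\to0.$$

**Proof of (2c).** By telescoping,
$$\beta F_N=\frac1N\sum_{n=1}^N\log z_n=\int_0^1\log z_{\lceil vN\rceil}\,dv.$$
If $\chi=0$, this is at most $\log\bar z\to-\infty$.

Let $\chi>0$. The limit $\mu_1=t_1z_N/N\to\alpha_1$ says that $z_N\to g^{-1}(\chi)$. Apply this result to $\lceil vN\rceil$ particles, with the same $a$. It gives $z_{\lceil vN\rceil}\to g^{-1}(v\chi)$ for $0<v\le1$. By (6), we have $cv\le z_{\lceil vN\rceil}\le1$ for some $c>0$, all $v$ and all large $N$. Dominated convergence and an integration by parts now give
$$\beta F_N\to\int_0^1\log g^{-1}(v\chi)\,dv=\frac1\chi\int_0^\zeta g'(z)\log z\,dz=\log\zeta-\frac1\chi\sum_j\frac{b_j\zeta^j}j=\beta u_\chi-\frac{p(u_\chi)}\chi.\qquad∎$$

## 5. Above the threshold

### An exact splitting

Remove the ground state from the trace by setting
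$$s_j=e^{\beta jE_1}t_j-1=\sum_{i\ge2}e^{-\beta j(E_i-E_1)}.$$
For fixed $a$, these numbers decay geometrically in $j$. Let $Y_j$ be independent Poisson variables with means $s_j/j$, and put
$$M=\sum_jjY_j,\qquad S=\sum_j\frac{s_j}j.$$

**Lemma 4.** *For every $n\ge0$,*
$$Z_n=e^{S-\beta nE_1}\,\mathbb P(M\le n).\tag{7}$$
*Moreover, $\mathbb P_n$ is the law of $Y+G$, where $Y$ is conditioned on $M\le n$ and, given $Y$, the sequence $G$ counts the cycles of a uniform permutation of $n-M$ points.*

*Proof.* For $|m|=n$, (2) and the binomial theorem give
$$e^{\beta nE_1}Z_n\,\mathbb P_n(X=m)=Q(m)\prod_j(1+s_j)^{m_j}=\sum_{y\le m}Q(y)\Big(\prod_js_j^{y_j}\Big)Q(m-y)=e^S\sum_{y\le m}\mathbb P(Y=y)\,Q(m-y).$$
For fixed $y$ with $|y|\le n$, the numbers $Q(m-y)$ form the law of the cycle counts of a uniform permutation of $n-|y|$ points. Summing over $m$ therefore gives (7). Dividing by $e^S\mathbb P(M\le n)$ gives the second claim. ∎

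### The conditioning is negligible

Let $\chi>\rho$. By Lemma 2, $E_i-E_1\ge\delta E_i$ for all $i\ge2$, uniformly in $N$. Hence $s_j\le\operatorname{Tr}e^{-\delta\beta jh}$, and Lemma 1 gives, for large $N$,
$$\frac{s_j}N\le\frac{K(\delta\beta j)}{\chi_N}\le\frac2\rho K(\delta\beta j).\tag{8}$$
The right side does not depend on $N$. It is summable by the integral test, because $K$ is finite and decreasing and $\sum_jK(\beta j)=\rho<\infty$. It serves as the dominating sequence in the rest of this section.

For fixed $j$ we have $s_j/N\to\alpha_j$. If $\chi=\infty$, this follows from the first inequality in (8). If $\chi<\infty$, then $a\to0$, so $E_1\to0$ and $t_j/N\to b_j/\chi$.

The variable $jY_j/N$ has mean $s_j/N$ and variance $js_j/N^2\to0$. Thus $\mathbb E|jY_j/N-\alpha_j|$ tends to $0$, and it is at most $s_j/N+\alpha_j$. By dominated convergence,
$$\mathbb E\sum_j\Big|\frac{jY_j}N-\alpha_j\Big|\to0.\tag{9}$$
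Since $\sum_j\alpha_j=\rho/\chi=1-\theta$, it follows that
$$\frac{N-M}N\to\theta>0\ \text{ in probability},\qquad\mathbb P(M\le N)\to1.\tag{10}$$
In particular, limits in probability for $Y$ are unchanged by conditioning on $M\le N$.

### The four assertions

**Proof of (1a).** By (3) and (7),
$$\gamma=\sum_{j=1}^N\mathbb P(N-M\ge j\mid M\le N)\,e^{-\beta j(h-E_1)}.$$
So $\gamma=\sigma\,\phi\otimes\phi+R$, where $R\ge0$ is the part acting on $\phi^\perp$ and
$$\sigma=\mathbb E[N-M\mid M\le N].$$
By (10) and bounded convergence, $\sigma/N\to\theta$. By (8) and dominated convergence,
$$\frac{\|R\|}N\le\frac1N\sum_je^{-\beta j(E_2-E_1)}\le\sum_j\frac{\min\{1,s_j\}}N\to0.$$
The squared $L^2$ norm of the kernel of $R$ is $\operatorname{Tr}R^2\le\|R\|\operatorname{Tr}\gamma=o(N^2)$.

**Proof of (1b).** We first recall why the ranked cycle lengths of a uniform permutation of $n$ points, divided by $n$, converge in law to $\mathsf{PD}_1$. This fact is due to Kingman and to Vershik and Shmidt; see [ABT].

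Reveal the cycles one at a time, each time starting from the smallest unused point. The next length is uniform between $1$ and the number of unused points. So the lengths can be realised as
$$\ell_k=\lceil U_k(n-\ell_1-\dots-\ell_{k-1})\rceil.$$
Almost surely, $\ell_k/n\to U_k\prod_{i<k}(1-U_i)$ for every $k$. Both sequences sum to one, so the convergence holds in $\ell^1$. Decreasing rearrangement is a contraction for the supremum norm, and the fact follows.

By this fact and (10), the ranked lengths of the $G$-loops, divided by $N\theta$, converge in law to $\mathsf{PD}_1$. Adding the $Y$-loops changes each entry of the ranked list by at most the length of the longest $Y$-loop. That length is $o(N)$ in probability, since for every $\eta>0$, by (8),
$$\mathbb P(Y_j\ge1\text{ for some }j>\eta N)\le\sum_{j>\eta N}\frac{s_j}j\le\frac1\eta\sum_{j>\eta N}\frac{s_j}N\to0.$$

**Proof of (1c).** A uniform permutation has on average at most $1/j$ cycles of length $j$; this is (4) with all $t_j=1$. So $jG_j/N\to0$ in probability. The claim follows from Lemma 4, (9) and (10).

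**Proof of (1d).** By (7),
$$F_N=E_1-\frac S{\beta N}-\frac{\log\mathbb P(M\le N)}{\beta N}.$$
The last term tends to zero by (10). By dominated convergence, $S/N\to\sum_j\alpha_j/j=p(0)/\chi$. The assertions about $E_1$ are in Lemma 2. This completes the proof of the theorem. ∎

**Remark (the critical case).** The case $\chi=\rho$ is not treated in [BKV]. Our two steps together show that $\|\gamma\|=o(N)$ there. Indeed, (8) still holds, so $\|R\|=o(N)$. Fix $\eta\in(0,\frac12)$ and put $n=\lceil(1-\eta)N\rceil$ and $r=\lfloor\eta N\rfloor$. A system of $n$ particles is subcritical, so (7), (5) and Lemma 3 give
$$\mathbb P(M\le n-r\mid M\le N)\le\frac{\mathbb P(M\le n-r)}{\mathbb P(M\le n)}\le\frac{Z_{n-r}}{Z_n}\to0.$$
Hence $\sigma\le2\eta N+o(N)$ for every such $\eta$.
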